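\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Height Functions for Noncommutative Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper a short proof is given of the theorem of S.~Arthamonov,
N.~Ovenhouse and M.~Shapiro which expresses the double bracket of
noncommutative boundary measurements on a cylinder through the trigonometric
$r$-matrix. Each coefficient of the bracket is a weighted intersection number
of two paths. We compute it by following a height function of one path along
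the other, and the entries of the $r$-matrix appear as the boundary values of
this function. The network is never decomposed into pieces, and it is allowed
to have oriented cycles.
\end{abstract}

\maketitle

\section{Introduction}

Boundary measurements of directed graphs in a disk were introduced by
A.~Postnikov \cite{Pos}. Their Poisson geometry was developed by M.~Gekhtman,
M.~Shapiro and A.~Vainshtein, who obtained the standard Sklyanin bracket from
networks in a disk \cite{GSV1} and the trigonometric one from networks on a
cylinder \cite{GSV2}. The latter result underlies the proof of integrability of
the pentagram map in \cite{GSTV}.

Later, N.~Ovenhouse \cite{Ove} equipped networks having noncommutative weights
with a double bracket in the sense of M.~Van den Bergh \cite{VdB}, and used a
topological argument to show that traces of powers of the Lax matrix are in
involution. S.~Arthamonov, N.~Ovenhouse and M.~Shapiro \cite{AOS} then explained
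this fact by the $r$-matrix formula
\[
\db{B(\lambda),B(\mu)}=r_m(\lambda,\mu)\big(B_L(\lambda)\boxtimes B_R(\mu)\big)
-\Big(\big(B_L(\lambda)\boxtimes B_R(\mu)\big)r_n(\lambda,\mu)\Big)^\tau .
\]
Their proof, the only one known to us, is an induction with three ingredients.
An acyclic network is shown to decompose into one-vertex pieces. The formula is
checked on these pieces by matrix calculations, with separate cases for the two
colors and for the positions of the cut. Finally, the formula is shown to
survive gluing, with the help of fusion of quasi Poisson brackets.

The goal of this paper is to replace all three ingredients by one telescoping
sum. By the Leibniz rule, the coefficient of a pair of paths $P\otimes Q$ on the
left hand side is a weighted count of the signed crossings of $P$ and $Q$. This
count is the total change, along $P$, of a height function which jumps across
$Q$. On a boundary circle the height function takes two values $h^\pm$, which
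after normalization satisfy
\[
h^+-h^-=1,\qquad \mu h^-=\lambda h^+ .
\]
These two values and their mean are the entries of the trigonometric $r$-matrix.
Thus the $r$-matrix need not be known in advance. The only outside fact we use
is that the winding number of a closed plane curve grows by one when the curve
is crossed from right to left.

The ingredients have a history. The bracket of two paths was written as a sum
over their merges and splits in \cite{Ove}; we rederive this in
Lemma~\ref{lem:tails}. In \cite{Ove,AOS} the bracket is interpreted, following
W.~Goldman \cite{Gol} and G.~Massuyeau and V.~Turaev \cite{MT}, on an auxiliary
twisted ribbon surface. Our observation is that after collecting terms by the
\emph{resulting} pair of paths one gets an intersection number on the cylinder
itself. A similar comparison of two surfaces is familiar from nonabelianization
\cite{GMN}. Exchanging the tails of two paths is the device of B.~Lindstr\"om
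\cite{Lin} and of I.~Gessel and G.~Viennot \cite{GV}. For planar graphs with
$q$-commuting weights, K.~Casteels \cite{Cas} and V.~Danilov and A.~Karzanov
\cite{DK} obtained quantum matrix relations from the study of pairs of paths.
L.~Chekhov and M.~Shapiro \cite{CS} proved such relations for networks in a disk,
including those with cycles, and Z.~Sun \cite{Sun} related the commutative
bracket in a disk to linking numbers of boundary points. Height functions go
back to J.~Alexander's numbering of regions \cite{Ale} and are a standard tool
for tilings \cite{Thu}.

The paper is organized as follows.

In Section~\ref{sec:networks} networks and their double brackets are recalled.
In Section~\ref{sec:r} the $r$-matrix formula is proved for the cylinder and the
disk. In Section~\ref{sec:lax} we deduce the Lax equation and the involutivity of
traces. Finally, in Section~\ref{sec:discussion} we apply the same argument to
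sources and sinks in arbitrary position.

\section{Networks and Their Double Brackets}
\label{sec:networks}

This section contains only definitions, which follow \cite{AOS}. The ground field
is $\mathbf k=\mathbb C(\lambda,\mu)$.

\subsection{Boundary Measurements}

\begin{definition}
A \emph{perfect cylindrical network} is a finite directed graph $\Gamma$ embedded
in an oriented cylinder and meeting the boundary only in univalent vertices: $m$
sources on one circle and $n$ sinks on the other. Every internal vertex is either
\emph{white}, with one incoming and two outgoing edges, or \emph{black}, with two
incoming edges and one outgoing edge.
\end{definition}

Fix a \emph{cut}, that is, a simple arc which joins the two circles, misses the
vertices and is transversal to the edges. Opening the cylinder along the cut
gives a rectangle $R$ in the plane, with the sources on the left side and the
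sinks on the right side, both numbered downwards. A point $x$ of the cut has a
copy $x^+$ on the top side and a copy $x^-$ on the bottom side. For a directed
path $p$, let $d(p)$ be the number of times $p$ leaves $R$ through the top minus
the number of times it leaves through the bottom.

Let $\mathcal C$ be the $\mathbf k$-linear category whose morphisms have the
directed paths of $\Gamma$ as a basis, with concatenation written from left to
right. The \emph{boundary measurement matrix} $B(\lambda)$ has entries
\[
b_{ij}(\lambda)=\sum_{p\colon i\to j}\lambda^{d(p)}\,p,
\qquad 1\leqslant i\leqslant m,\quad 1\leqslant j\leqslant n .
\]
If $\Gamma$ has oriented cycles, we allow infinite linear combinations of paths
and of pairs of paths. All operations below preserve the total number of edges,
so every coefficient is a finite sum.

A network in a disk whose sources are separated from its sinks can be drawn in
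$R$ away from the top and the bottom. It is thus a cylindrical network with
$d\equiv0$.

\subsection{The Double Bracket}

Products in $\mathcal C\otimes\mathcal C$ are taken componentwise, and
$(f\otimes g)^\tau=g\otimes f$. A double bracket is a bilinear operation
satisfying $\db{g,f}=-\db{f,g}^\tau$ and the Leibniz rule, which for paths $f,g$
reads
\begin{equation}\label{eq:leibniz}
\db{f,g}=\sum_{f=f_0ef_1}\ \sum_{g=g_0e'g_1}
(g_0\otimes f_0)\,\db{e,e'}\,(f_1\otimes g_1).
\end{equation}
The sums run over all occurrences of edges $e$ in $f$ and $e'$ in $g$.

The bracket of $\Gamma$ is the sum of double brackets $\db{-,-}_V$ over the
internal vertices $V$.\footnote{A vertex with a loop edge lies on no path from a
source to a sink, and may be left out of the sum.} At a white vertex let $x_3$ be
the incoming edge, and let $x_1$ and $x_2$ be the right and the left outgoing
edge. At a black vertex let $y_3$ be the outgoing edge, and let $y_1$ and $y_2$
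be the left and the right incoming edge. Here left and right refer to the
direction of travel, so both triples are numbered counterclockwise. For $a=1,2$
put
\begin{equation}\label{eq:local}
\begin{aligned}
\db{x_1,x_2}_V&=\alpha_{12}\,x_1\otimes x_2,&\qquad
\db{x_a,x_3}_V&=\alpha_{a3}\,x_3x_a\otimes\mathbf 1_V,\\
\db{y_1,y_2}_V&=\beta_{12}\,y_2\otimes y_1,&\qquad
\db{y_a,y_3}_V&=\beta_{a3}\,\mathbf 1_V\otimes y_ay_3 .
\end{aligned}
\end{equation}
The values on pairs of edges not determined from these by skew-symmetry are zero.
The six complex constants are subject to
\begin{equation}\label{eq:standard}
\alpha_{12}+\alpha_{13}-\alpha_{23}=\tfrac12,\qquad
\beta_{12}+\beta_{13}-\beta_{23}=-\tfrac12 .
\end{equation}
This covers both forms of the standard bracket of \cite{AOS}. The bracket of the
twisted ribbon surface has
$(\alpha_{12},\alpha_{13},\alpha_{23})=(\frac12,-\frac12,-\frac12)$, its
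simplified version has $(\frac12,0,0)$, and $\beta=-\alpha$ in both cases.

\section{The $r$-Matrix Formula}
\label{sec:r}

Write $\boxtimes$ for the tensor product of matrices and $E_{ab}$ for the matrix
units. The trigonometric $r$-matrix is
\[
r_n(\lambda,\mu)=\sum_{a,b=1}^n\rho_{ab}\,E_{ab}\boxtimes E_{ba},\qquad
\rho_{ab}=\frac1{\mu-\lambda}\cdot
\begin{cases}
\lambda,&a<b,\\
\frac12(\lambda+\mu),&a=b,\\
\mu,&a>b.
\end{cases}
\]
Let $B_L$ and $B_R$ be the matrices with entries $b_{ij}\otimes1$ and
$1\otimes b_{ij}$, and put
$\db{B(\lambda),B(\mu)}=\sum\db{b_{ij}(\lambda),b_{kl}(\mu)}\,E_{ij}\boxtimes E_{kl}$.
On matrices $\tau$ acts entrywise.

\begin{theorem}[\cite{AOS}]\label{thm:main}
For every perfect cylindrical network with $m$ sources and $n$ sinks,
\[
\db{B(\lambda),B(\mu)}=r_m(\lambda,\mu)\big(B_L(\lambda)\boxtimes B_R(\mu)\big)
-\Big(\big(B_L(\lambda)\boxtimes B_R(\mu)\big)r_n(\lambda,\mu)\Big)^\tau .
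\]
In terms of entries,
\begin{equation}\label{eq:main}
\db{b_{ij}(\lambda),b_{kl}(\mu)}
=\rho_{ik}\,b_{kj}(\lambda)\otimes b_{il}(\mu)
-\rho_{lj}\,b_{kj}(\mu)\otimes b_{il}(\lambda).
\end{equation}
\end{theorem}

We compare the coefficients of $P\otimes Q$ in \eqref{eq:main}, where
$P\colon k\to j$ and $Q\colon i\to l$ are paths. First we write the coefficient
on the left as a count of crossings, and then we evaluate the count.

\subsection{Exchanging Tails}

A point on $Q$ divides it as $Q=Q'Q''$, and a point on $P$ divides it as
$P=P'P''$. To these divisions we attach the \emph{weights}
\[
u=\lambda^{d(Q')}\mu^{d(Q'')},\qquad v=\mu^{d(P')}\lambda^{d(P'')} .
\]
They change only when the point crosses the cut. Whichever the direction of the
crossing, their values at the top and at the bottom of $R$ are related by
\begin{equation}\label{eq:weights}
\mu u^-=\lambda u^+,\qquad \lambda v^-=\mu v^+ .
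\end{equation}

A \emph{meeting} of $P$ and $Q$ is a pair of divisions $P=P'P''$, $Q=Q'Q''$ at the
same internal vertex $V$. The chosen passage of $Q$ splits a small neighbourhood
of $V$ in two. Let $\sigma$ be $\frac12$ to the left of this passage, $-\frac12$ to
the right of it, and $0$ on it. The \emph{sign} of the meeting is
\[
\varepsilon=\sigma(P\text{ just before }V)-\sigma(P\text{ just after }V).
\]

\begin{lemma}\label{lem:tails}
We have
\[
\db{b_{ij}(\lambda),b_{kl}(\mu)}=\sum_{P\colon k\to j}\ \sum_{Q\colon i\to l}
\Big(\sum_{\text{\rm meetings of }P,Q}\varepsilon\,uv\Big)\,P\otimes Q .
\]
\end{lemma}

\begin{proof}
Take paths $f\colon i\to j$ and $g\colon k\to l$. Group the terms of the expansion
\eqref{eq:leibniz} of $\db{f,g}_V$ according to the meetings $f=f'f''$, $g=g'g''$
at $V$. Exchanging tails turns such a meeting into a meeting of $P=g'f''$ and
$Q=f'g''$, with some sign $\varepsilon$. We claim that the corresponding group of
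terms adds up to $\varepsilon\,P\otimes Q$.

If $f$ and $g$ pass $V$ along the same two edges, the two terms of the group
cancel, and $\varepsilon=0$. Otherwise, up to interchanging $f$ and $g$, which
reverses both the coefficient and $\varepsilon$, the group is computed by one of
\[
\db{x_3x_1,x_3x_2}_V=\tfrac12\,x_3x_1\otimes x_3x_2,\qquad
\db{y_1y_3,y_2y_3}_V=-\tfrac12\,y_2y_3\otimes y_1y_3 .
\]
(By \eqref{eq:local}, the two coefficients are the two sums in
\eqref{eq:standard}.) In the first case $P$ departs to the right of $Q$, so
$\varepsilon=\frac12$. In the second case $P$ arrives from the right of $Q$, so
$\varepsilon=-\frac12$. This proves the claim.

The exchange of tails is its own inverse, so it is a bijection between pairs
$(f,g)$ with a marked meeting and pairs $(P,Q)$ with a marked meeting. It remains
to note that $\lambda^{d(f)}\mu^{d(g)}=uv$.
\end{proof}

\subsection{The Height Function}

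Fix a path $Q\colon i\to l$. The cut breaks it into \emph{arcs}, each having both
ends on $\partial R$ and a constant weight $u$. A locally constant function on
$R\setminus\Gamma$ will always be extended to the points of $\Gamma$, other than
internal vertices, as the mean of its values on the two sides of the edge.

\begin{lemma}\label{lem:height}
There is a locally constant function $h\colon R\setminus\Gamma\to\mathbf k$ such
that
\begin{enumerate}
\item[(a)] when an edge is crossed from its right to its left, $h$ grows by the
sum of the weights $u$ of all passages of $Q$ through the crossing point;
\item[(b)] $\mu h(x^-)=\lambda h(x^+)$ for every point $x$ of the cut;
\item[(c)] $h=\rho_{ik}\,\mu^{d(Q)}$ at each source $k$, and
$h=\rho_{lj}\,\lambda^{d(Q)}$ at each sink $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Close up each arc by a curve outside $R$, and let $h$ be the sum of the winding
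numbers of these closed curves, multiplied by their weights, plus a constant $c$.
Then (a) holds.

Let $x$ move along the cut. The points $x^+$ and $x^-$ cross each edge at the same
moment and from the same side, so by (a) and \eqref{eq:weights} the quantity
$\mu h(x^-)-\lambda h(x^+)$ does not change. The constant $c$ enters it with the
coefficient $\mu-\lambda\neq0$, so we can choose $c$ to make it vanish. This gives
(b).

The path $Q$ touches the left side of $R$ only at the source $i$, where
$u=\mu^{d(Q)}$. Hence on this side $h$ has one value $h^+$ above $i$ and one value
$h^-$ below $i$. We have $h^+-h^-=u$ by (a) and $\mu h^-=\lambda h^+$ by (b), so
\[
h^+=\frac{\mu}{\mu-\lambda}\,u,\qquad h^-=\frac{\lambda}{\mu-\lambda}\,u .
\]
At $i$ itself $h$ is the mean of the two. Thus $h=\rho_{ik}u$ at the source $k$.
The same two equations hold on the right side, with the sink $l$ and
$u=\lambda^{d(Q)}$.
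\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let a point travel along $P\colon k\to j$, and follow the product $vh$. It is
constant along each edge inside $R$. By \eqref{eq:weights} and (b) it does not
change at the cut either. Near an internal vertex $V$, property (a) says that
\[
h=\mathrm{const}+\sum u\,\sigma,
\]
the sum being over the passages of $Q$ through $V$. So when the point passes $V$,
the product $vh$ drops by $\sum\varepsilon\,uv$, summed over the meetings which
involve this passage of $P$. Adding up the drops, we get
\begin{equation}\label{eq:telescope}
\sum_{\text{meetings of }P,Q}\varepsilon\,uv
=\lambda^{d(P)}\,h(\text{source }k)-\mu^{d(P)}\,h(\text{sink }j).
\end{equation}
By Lemma~\ref{lem:tails} this is the coefficient of $P\otimes Q$ on the left of
\eqref{eq:main}. By (c) it equals
$\rho_{ik}\lambda^{d(P)}\mu^{d(Q)}-\rho_{lj}\mu^{d(P)}\lambda^{d(Q)}$, which is the
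coefficient on the right.
\end{proof}

\begin{example}
Let $\Gamma$ have a single internal vertex, which is black, and suppose that only
$y_2$ crosses the cut, with $d(y_2)=1$. Then $b_{11}(\lambda)=\lambda\,y_2y_3$ and
$b_{21}(\lambda)=y_1y_3$. For $\db{b_{11}(\lambda),b_{21}(\mu)}$ we have $P=y_1y_3$
and $Q=y_2y_3$. Their only meeting has $\varepsilon=\frac12$, $u=\lambda$, $v=1$, and
\eqref{eq:telescope} becomes
\[
\frac\lambda2=\frac{\lambda}{\mu-\lambda}\,\mu-\frac{\lambda+\mu}{2(\mu-\lambda)}\,\lambda .
\]
This is one of the elementary cases computed in \cite{AOS}.
\end{example}

\subsection{Networks in a Disk}

The planar theorem of \cite{AOS} is a special case.

\begin{corollary}
For a perfect network in a disk with $m$ sources separated from $n$ sinks,
\[
\db{B,B}=r_m(B_L\boxtimes B_R)-\big((B_L\boxtimes B_R)r_n\big)^\tau,\qquad
r_n=\frac12\sum_{a,b=1}^n\sgn(a-b)\,E_{ab}\boxtimes E_{ba}.
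\]
\end{corollary}

\begin{proof}
We have $\rho_{ab}=\frac{\lambda+\mu}{2(\mu-\lambda)}+\frac12\sgn(a-b)$. Since $B$ does
not depend on the spectral parameter, the first summand cancels in
\eqref{eq:main}.
\end{proof}

\section{Lax Equation and Involutivity of Traces}
\label{sec:lax}

For completeness we derive the two main consequences of Theorem~\ref{thm:main}.
The argument in this section is that of \cite{AOS}, written in entries.

Let $m=n$, and glue the cylinder into a torus by identifying each source with the
sink of the same number. Now $\mathcal C$ denotes the category of paths between
the $n$ glued vertices. These vertices make no contribution to the bracket, so
\eqref{eq:main} still holds. The \emph{cyclic space} $\mathcal C_\natural$ is the
span of closed paths modulo the relations $fg=gf$, and $\overline f$ is the class
of $f$. For a closed path $f$, let $\{\overline f,g\}$ be the result of
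concatenating the two tensor factors of $\db{f,g}$. By \eqref{eq:leibniz} it
depends only on $\overline f$ and is a derivation in $g$. Hence it induces a
bracket $\langle\overline f,\overline g\rangle=\overline{\{\overline f,g\}}$ on
$\mathcal C_\natural$.

\begin{theorem}[\cite{AOS,Ove}]
For $s\geqslant1$ let
$H_s(\lambda)=\overline{\tr B(\lambda)^s}=\sum_aH_{s,a}\lambda^a$. Then
\[
\{H_s(\lambda),B(\mu)\}=MB(\mu)-B(\mu)M,\qquad\text{where}\quad
M_{ab}=s\,\rho_{ba}\big(B(\lambda)^s\big)_{ab}.
\]
Moreover, $\langle H_{s,a},H_{t,b}\rangle=0$ for all $s,t,a,b$.
\end{theorem}

\begin{proof}
\underline{\textit{Step I:}} Put $A=B(\lambda)$. The Leibniz rule gives
\[
\db{\tr A^s,g}=\sum_{p=0}^{s-1}\sum_{a,i,j}
\big(1\otimes(A^p)_{ai}\big)\,\db{A_{ij},g}\,\big((A^{s-1-p})_{ja}\otimes1\big).
\]
After concatenation and summation over $p$ and $a$, the effect is to insert
$s(A^{s-1})_{ji}$ between the two factors of $\db{A_{ij},g}$. So by \eqref{eq:main}
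\begin{align*}
\{H_s(\lambda),b_{kl}(\mu)\}
&=s\sum_i\rho_{ik}(A^s)_{ki}\,b_{il}(\mu)-s\sum_j\rho_{lj}\,b_{kj}(\mu)(A^s)_{jl}\\
&=\big(MB(\mu)-B(\mu)M\big)_{kl}.
\end{align*}

\underline{\textit{Step II:}} Since $\{H_s(\lambda),-\}$ is a derivation, it sends
$B(\mu)^t$ to $MB(\mu)^t-B(\mu)^tM$, whose trace is zero in $\mathcal C_\natural$.
Thus $\langle H_s(\lambda),H_t(\mu)\rangle=0$, and we take the coefficient of
$\lambda^a\mu^b$.
\end{proof}

\section{Discussion and Further Directions}
\label{sec:discussion}

The authors of \cite{AOS} expect their formalism to extend to networks with
cycles, to interlaced sources and sinks, and to surfaces of higher genus. Cycles
were allowed throughout this paper. Interlacing affects only the boundary values
of the height function, as we now show.

Allow sources and sinks anywhere on the two circles, and number all vertices on
each vertical side of $R$ downwards. For boundary vertices $a,b$ put
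$G_{ab}=\rho_{ab}$ if both are on the left side, $G_{ab}=-\rho_{ab}$ if both are on
the right side, and $G_{ab}=0$ otherwise.

\begin{proposition}
For any sources $i,k$ and sinks $j,l$,
\begin{align*}
\db{b_{ij}(\lambda),b_{kl}(\mu)}
={}&b_{kj}(\lambda)\otimes\big(G_{ik}\,b_{il}(\mu)-G_{lk}\,b_{il}(\lambda)\big)\\
&-b_{kj}(\mu)\otimes\big(G_{ij}\,b_{il}(\mu)-G_{lj}\,b_{il}(\lambda)\big).
\end{align*}
\end{proposition}

\begin{proof}
The position of the sources and sinks was used only in
Lemma~\ref{lem:height}(c), so Lemma~\ref{lem:tails} and \eqref{eq:telescope} remain
valid. By (b), the restriction of $h$ to a vertical side is determined by its
jumps and depends on them linearly. By the computation in
Lemma~\ref{lem:height}, an arc of weight $u$ entering $R$ at a vertex $a$
contributes $G_{ab}u$ to $h(b)$, and an arc leaving at $a$ contributes $-G_{ab}u$.
Hence $h(b)=G_{ib}\,\mu^{d(Q)}-G_{lb}\,\lambda^{d(Q)}$ at every boundary vertex $b$.
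Substitute this into \eqref{eq:telescope} and sum over $P$ and $Q$.
\end{proof}

We do not treat higher genus. The exchange of tails is local and works on any
oriented surface. However, the weighted intersection number of two paths is then
no longer determined by their endpoints and a single integer for each, so the
boundary measurements would have to record more about the homotopy classes of
paths.

\end{document}
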